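\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vp}{\varphi}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\tr}{tr}

\title[Hohenberg-Kohn for non-local potentials]{Hohenberg-Kohn theorems \\ for non-local potentials at zero temperature}
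\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether the ground state one-body density matrix of $N$ Coulomb electrons determines the non-local external potential, a problem which goes back to Gilbert. First, we prove that it does for generic potentials as soon as $N\ge3$. One generic kernel, which can be arbitrarily small and supported arbitrarily far away, gives uniqueness for all molecules at once. For $N\ge4$, any single bound state then determines the kinetic operator, the potential and the interaction, up to a common factor and a constant. Next, we show that removing one electron from such a state produces a dense set of $(N-1)$-electron states. Hence no natural occupation number vanishes, and the extended Koopmans theorem gives all ionization energies. Finally, counterexamples show that neither genericity nor the condition $N\ge3$ can be dropped.
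\end{abstract}

\maketitle

\section{Introduction}

The functional theories of quantum chemistry replace the wavefunction by a reduced quantity, and they rely on the fact that this quantity determines the external field to which it is coupled. For the density and local potentials, this is the theorem of Hohenberg and Kohn \cite{HK,Lieb}. Reduced density matrix functional theory, or Matrix DFT, uses the one-body density matrix $\gamma$, which is coupled to non-local potentials $G$. The corresponding question is whether $\gamma$ determines $G$ up to a constant.

When he founded the theory in 1975, Gilbert \cite{Gilbert} showed that $\gamma$ determines the ground state, and noted that the rest of the argument of Hohenberg and Kohn does not extend. One has to know that the ground state is an eigenvector of no one-body operator except the constants. For multiplication operators this follows from unique continuation \cite{Gar18,Gar20}, which has no non-local substitute. The question also contains the problem of vanishing natural occupation numbers \cite{GvL}, because the projection on an empty orbital is such an operator. Friesecke \cite{Friesecke} proved that infinitely many occupation numbers of a molecule are non-zero. Giesbertz \cite{Giesbertz} found the sources of non-uniqueness for two electrons, and argued heuristically that for more electrons only symmetries remain. Uniqueness holds at positive temperature \cite{BCG,GR,Gar19}. At zero temperature, Garrigue \cite[Section 3.2]{Gar19} showed that it fails without interaction, and left the Coulomb case as an open problem. In finite dimension, generic uniqueness statements have been obtained for functional theories \cite{WLPS,MDP} and for spin Hamiltonians \cite{QR}.

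In this article we answer the question for Coulomb interactions in $\R^3$: uniqueness is false in general, and true for generic potentials when $N\ge3$. Theorem \ref{thm:hk} is the Hohenberg-Kohn theorem. Only one of the two potentials has to be generic, and it may coincide with that of any molecule in an arbitrarily large ball. Theorem \ref{thm:ham} recovers the whole Hamiltonian from one bound state, possibly excited or degenerate. Both rest on Theorem \ref{thm:rs}, a property of Reeh-Schlieder type which takes the place of unique continuation. The counterexamples are in Section \ref{sec:counter}.

The proofs use three small perturbations of finite rank, built in Section \ref{sec:probes}. The first sends one electron far away, and lets the resolvent of the ion act on the others. The second gives a large momentum to one electron, and lets its Coulomb field act on the others. The third sends two electrons far away, where their repulsion fills two orbitals that a single electron cannot reach. In Section \ref{sec:generic}, Baire's theorem turns these effects into exact properties of generic potentials. Genericity arguments with distant perturbations are familiar in spectral theory \cite{Simon}.

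\section{Hohenberg-Kohn in Matrix DFT}

\subsection{Setting}

Let $q\ge1$ be the number of spin states and $\cH_n:=\bigwedge^nL^2(\R^3,\C^q)$. We denote by $\cH_n^s$ its intersection with the Sobolev space $H^s$, and by $\cH^{-s}_n$ the dual space. The creation and annihilation operators are $a^*(f)$ and $a(f)$. For a one-body operator $K$ and an even function $u$, we write
\[
K^{(n)}:=\sum_{i=1}^nK_i,\qquad u^{[n]}:=\sum_{1\le i<j\le n}u(x_i-x_j).
\]
The one-body density matrix of $\Psi\in\cH_N$ is defined by $\ps{f,\gamma_\Psi f}=\|a(f)\Psi\|^2$, and we set $\tr K\gamma_\Psi:=\ps{\Psi,K^{(N)}\Psi}$.

The set $\cG$ of non-local potentials consists of the Hermitian forms $G$ on $H^1(\R^3,\C^q)$ such that $\pm G\le-\varepsilon\Delta+c_\varepsilon$ for every $\varepsilon>0$. It contains the class used in \cite{Gar19}. With $w(x):=|x|^{-1}$, the Hamiltonian is
\[
H_N(G):=(-\Delta+G)^{(N)}+w^{[N]}.
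\]
A \emph{bound state} is a normalized eigenfunction whose eigenvalue is strictly below $\Sigma_N(G):=\inf\sigma_{\rm ess}(H_N(G))$.

We fix $p\in(2,3)$ and call $\cL$ the closure of $C_c^\infty(\R^3,\R)$ in $L^p+L^\infty$. We also fix the following two objects.
\begin{itemize}
\item A set $\cV\subset\cL$ of local potentials, which contains $0$ and is a countable union of compact sets. The main example is the set of all molecular potentials $-\sum_kz_k|x-y_k|^{-1}$, with any number of nuclei, any charges and any positions.
\item A radius $r\ge0$. We put $\Omega:=\{|x|>r\}$ and $\cD:=C_c^\infty(\Omega,\C^q)$. We call $\cT$ the real Hilbert space of self-adjoint operators whose kernel is square integrable and vanishes outside $\Omega\times\Omega$.
\end{itemize}
A property holds \emph{for generic $T\in\cT$} if it holds on a dense $G_\delta$ subset of $\cT$. In all our statements, this subset depends only on $q$, $\cV$ and $r$.

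\subsection{Hohenberg-Kohn for non-local potentials}

\begin{theorem}[Hohenberg-Kohn for non-local potentials]\label{thm:hk}
For generic $T\in\cT$, the following holds for all $N\ge3$, all $v\in\cV$ and all $G_2\in\cG$. Put $G_1:=v+T$. Let $\Psi_1$ and $\Psi_2$ be ground states of $H_N(G_1)$ and $H_N(G_2)$, with energies $E_1<\Sigma_N(G_1)$ and $E_2$. If
\begin{equation}\label{eq:hyp}
\tr\,(G_1-G_2)(\gamma_{\Psi_1}-\gamma_{\Psi_2})=0,
\end{equation}
and in particular if $\gamma_{\Psi_1}=\gamma_{\Psi_2}$, then $G_1=G_2+(E_1-E_2)/N$.
\end{theorem}

With $r=0$, this says that uniqueness in Matrix DFT holds for most potentials. With $r$ large, $T$ plays the role of a weak and distant environment, which is the same for all molecules. The ground states may be degenerate. If $G_1-G_2$ is made of electric, Zeeman and magnetic terms, then \eqref{eq:hyp} involves only the density, the magnetization and the paramagnetic current, so these three quantities suffice.

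Theorem \ref{thm:hk} follows from a statement which needs no variational principle.

\begin{theorem}[One bound state determines the Hamiltonian]\label{thm:ham}
For generic $T\in\cT$, the following holds for all $v\in\cV$ and all bound states $\Psi$ of $H_N(v+T)$, with eigenvalue $E$. Let $K$ be a bounded Hermitian form on $H^1(\R^3,\C^q)$, let $u\in\cV$ be even and let $\lambda\in\R$, such that
\[
\big(K^{(N)}+u^{[N]}\big)\Psi=\lambda\Psi\qquad\text{in }\cH_N^{-1}.
\]

$i)$ If $N\ge3$ and $u=0$, then $K=\lambda/N$.

$ii)$ If $N\ge4$, then there is $\beta\in\R$ such that
\[
u=\beta w,\qquad K=\beta(-\Delta+v+T)+\frac{\lambda-\beta E}{N}.
\]
\end{theorem}

Here $K$ may be of the same order as the Laplacian, so the kinetic operator is recovered as well.

\begin{proof}[Proof of Theorem \ref{thm:hk}]
This is the usual variational step, in the form given in \cite{Gar19}. We have
\[
E_2\le E_1-\tr\,(G_1-G_2)\gamma_{\Psi_1},\qquad E_1\le E_2+\tr\,(G_1-G_2)\gamma_{\Psi_2},
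\]
and by \eqref{eq:hyp} both are equalities. Hence $\Psi_1$ is a ground state of $H_N(G_2)$, and $(G_1-G_2)^{(N)}\Psi_1=(E_1-E_2)\Psi_1$. We conclude by Theorem \ref{thm:ham} $i)$.
\end{proof}

\subsection{A Reeh-Schlieder property}

\begin{theorem}[Reeh-Schlieder for bound states]\label{thm:rs}
For generic $T\in\cT$, for all $N\ge2$, all $v\in\cV$ and all bound states $\Psi$ of $H_N(v+T)$, the space $\{a(f)\Psi : f\in\cD\}$ is dense in $\cH^2_{N-1}$.
\end{theorem}

The name refers to \cite{RS}, but only one annihilation operator is used here. For $N\ge3$ there is no analogue in a large finite basis of $M$ orbitals, where the vectors $a(f)\Psi$ span at most $M$ of the $\binom{M}{N-1}$ dimensions.

\begin{corollary}[Occupation numbers and ionization energies]\label{cor}
Let $\Psi$ be as in Theorem \ref{thm:rs}, with eigenvalue $E$.

$i)$ For $1\le k\le N-1$, the $k$-body density matrix of $\Psi$ is injective. All the eigenvalues of $\gamma_\Psi$ lie strictly between $0$ and $1$.

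$ii)$ For every $j\ge1$, the $j$-th min-max value of $H_{N-1}(v+T)-E$ equals
\[
\inf_{\substack{F\subset C_c^\infty(\R^3,\C^q)\\ \dim F=j}}\ \sup_{f\in F\setminus\{0\}}\frac{\ps{a(f)\Psi,(H_{N-1}(v+T)-E)a(f)\Psi}}{\ps{f,\gamma_\Psi f}}.
\]
\end{corollary}

The quotient in $ii)$ depends only on the two-body density matrix of $\Psi$. It is the formula of the extended Koopmans theorem \cite{SD,MPL}, whose exactness has mostly been discussed for the first ionization energy \cite{KD,VVAMB}.

\begin{proof}
If $\Phi\in\cH_k$ is in the kernel of the $k$-body density matrix, then its contraction with $\Psi$ vanishes. So does its contraction with every $a(f)\Psi$, hence with every element of $\cH_{N-1}$, and $\Phi=0$. If $\gamma_\Psi\phi=\phi$, then $a^*(\phi)\Psi=0$ and $a^*(\phi)a(f)\Psi=\ps{f,\phi}\Psi$. Thus $a^*(\phi)$ has rank at most one on $\cH_{N-1}$, and $\phi=0$. Finally, $f\mapsto a(f)\Psi$ is injective and its range is a core of $H_{N-1}(v+T)$, which gives $ii)$.
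\end{proof}

\section{Absence of Hohenberg-Kohn for special potentials}\label{sec:counter}

\begin{proposition}[Counterexamples with Coulomb interaction]\label{prop:counter}
In each of the following cases, there is a bounded non-constant operator $K$ such that $H_N(G)$ and $H_N(G+K)$ have the same ground state.

$i)$ $N=2$, and $G\in\cG$ is any potential with a simple isolated ground state energy.

$ii)$ $N=3$, $q=1$, and $G=-M\sum_{j=1}^3\kb{\phi_j}{\phi_j}$. Here $\phi_j(x)=x^j\phi(|x|)$ are normalized functions of $\cD$, and $M$ is large enough.
\end{proposition}

Case $i)$ is due to Giesbertz \cite{Giesbertz}. Case $ii)$ shows that the empty orbital mechanism of \cite{Gar19} can occur with the Coulomb interaction and without spin.

\begin{proof}
$i)$ The ground state can be written $\Psi=\sum_kc_k\,\phi_{2k-1}\wedge\phi_{2k}$ with orthonormal $\phi_k$ \cite{Coleman}. For $K=t\kb{\phi_1}{\phi_1}-t\kb{\phi_2}{\phi_2}$ we have $K^{(2)}\Psi=0$, and $\Psi$ remains the ground state when $t$ is small.

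$ii)$ The lowest eigenvalue of $G^{(3)}$ is $-3M$, with the single eigenvector $\Phi=\phi_1\wedge\phi_2\wedge\phi_3$, and the rest of its spectrum lies in $[-2M,0]$. Moreover $H_3(G)\ge G^{(3)}$ and $\ps{\Phi,H_3(G)\Phi}=-3M+C$, with $C$ independent of $M$. For $M>C$, the ground state $\Psi$ is therefore simple, isolated and not orthogonal to $\Phi$. Since $H_3(G)$ commutes with $O(3)$, the state $\Psi$ transforms like $\Phi$, that is, by the determinant.

Let $f\neq0$ be radial. Then $a(f)\Psi$ changes sign under every reflection in $O(3)$. Any two points are fixed by such a reflection, so $a(f)\Psi=0$. The operator $K=\kb ff$ satisfies $K\ge0$ and $K^{(3)}\Psi=0$, which concludes the proof.
\end{proof}

With spin, uniqueness fails for every $N$ when $G$ does not depend on the spin, since one can add a weak uniform Zeeman field \cite{CV}. Our method gives no information on the particular choice $T=0$. Whether symmetries are the only source of non-uniqueness for an isolated molecule with $N\ge3$ is not decided here.

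\section{Probing a bound state}\label{sec:probes}

In this section we fix $N\ge2$ and an integer $m\ge1$. We write $\cV=\bigcup_m\cV_m$, with increasing compact sets $\cV_m$.

\subsection{Perturbation of bound states}

The functions of $\cL$, among which is $w$, are infinitesimally bounded with respect to the Laplacian. Thus $H_n(v+T)$ is self-adjoint on $\cH_n^2$, and it is continuous in $(v,T)\in\cL\times\cT$ as an operator from $\cH_n^2$ to $\cH_n$. It is then continuous in the norm resolvent sense, and $\Sigma_n(v+T)$ is continuous.

We call $\cB_m(T)$ the set of triples $b=(v,E,\Psi)$ such that
\[
v\in\cV_m,\quad\|\Psi\|=1,\quad H_N(v+T)\Psi=E\Psi,\quad E\le\Sigma_N(v+T)-1/m .
\]

\begin{lemma}\label{lem:compact}
Let $T_k\to T$ in $\cT$ and $b_k=(v_k,E_k,\Psi_k)\in\cB_m(T_k)$. Then a subsequence of $(b_k)$ converges in $\cL\times\R\times\cH_N^2$ to some $b=(v,E,\Psi)\in\cB_m(T)$.
\end{lemma}

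\begin{proof}
We may assume that $v_k\to v$ and $E_k\to E\le\Sigma_N(v+T)-1/m$. The sequence $\Psi_k$ is bounded in $\cH_N^2$ and $(H_N(v+T)-E)\Psi_k\to0$. This operator is Fredholm from $\cH^2_N$ to $\cH_N$, so a subsequence converges.
\end{proof}

We say that such a convergent subsequence is \emph{attached to $(T_k)$}, and we always denote its limit by $(v,E,\Psi)$.

Now fix $T$, write $H_n:=H_n(v+T)$, and consider the compact set
\[
\cP:=\big\{(v,E) : v\in\cV_m,\ \inf\sigma(H_N)-1\le E\le\Sigma_N(v+T)-1/(2m)\big\}.
\]
Let $\theta$ be a continuous function, equal to $0$ on $(-\infty,1/(4m)]$ and to $1$ on $[1/(3m),\infty)$. For $(v,E)\in\cP$ we set
\[
\Pi:=1-\theta(H_N-E),\qquad S:=\theta(H_N-E)(H_N-E)^{-1}.
\]
These operators from $\cH_N$ to $\cH_N^2$ are norm continuous in $(v,E)$. Moreover $\Pi$ has finite rank, and $1=\Pi+S(H_N-E)$.

Let $P\in\cT$ stay in a bounded set, let $\delta$ be small and let $(v,E,\Psi)\in\cB_m(T+\delta P)$. Then $(v,E)\in\cP$, and $\Psi=\Psi_0-\delta SP^{(N)}\Psi$ with $\Psi_0:=\Pi\Psi$. By iteration,
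\begin{equation}\label{eq:exp}
\Psi=\Psi_0-\delta SP^{(N)}\Psi_0+\delta^2\big(SP^{(N)}\big)^2\Psi_0+O(\delta^3)\qquad\text{in }\cH_N^2 .
\end{equation}
The vector $\Psi_0$ belongs to a compact set $\cC\subset\cH_N^2$ which depends neither on $\delta$ nor on $P$. To compute the terms of \eqref{eq:exp}, we use that for a bounded family $\Theta$ in $\cH^2_N$ which tends weakly to zero,
\begin{equation}\label{eq:inv}
(H_N-E)\Theta=F+o(1)\ \text{ in }\cH_N\quad\Longrightarrow\quad SF=\Theta+o(1)\ \text{ in }\cH_N^2 .
\end{equation}
All the estimates below are uniform in $(v,E,\Psi_0,u)\in\cP\times\cC\times\cV_m$. For the terms $o(1)$, this is because they are equicontinuous functions on this compact set.

\subsection{Distant electrons}

For $Y\in\R^3$, let $f^Y:=f(\cdot-Y)$. We define $J_Y:\cH_l\otimes\cH_n\to\cH_{l+n}$ by
\[
J_Y\big((f_1\wedge\dots\wedge f_l)\otimes\Xi\big):=a^*(f_1^Y)\cdots a^*(f_l^Y)\,\Xi .
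\]
Up to a constant, this is a translation followed by an antisymmetrization. It is therefore bounded on $L^2$ and on $H^2$, uniformly in $Y$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:J}
Let $\Theta\in\cH_l\otimes\cH_n$ be in $H^2$, let $f\in C_c^\infty(\R^3,\C^q)$ and let $a^\#$ be $a$ or $a^*$. As $|Y|\to\infty$, we have $\|J_Y\Theta\|\to\|\Theta\|$, and $J_Y\Theta\rightharpoonup0$ if $l\ge1$. Moreover
\begin{align*}
a^\#(f^Y)J_Y\Theta&=J_Y(a^\#(f)\otimes1)\Theta+o(1)&&\text{in }H^2,\\
a^\#(f)J_Y\Theta&=(-1)^lJ_Y(1\otimes a^\#(f))\Theta+o(1)&&\text{in }H^2,\\
H_{l+n}J_Y\Theta&=J_Y(H_l(0)\otimes1+1\otimes H_n)\Theta+o(1)&&\text{in }L^2,\\
u^{[l+n]}J_Y\Theta&=J_Y(u^{[l]}\otimes1+1\otimes u^{[n]})\Theta+o(1)&&\text{in }L^2,
\end{align*}
for even $u\in\cL$. The first two relations hold in $L^2$ when $\Theta$ is only in $L^2$.
\end{lemma}

By Weyl's criterion, the case $l=1$ gives $\Sigma_{n+1}(v+T)\le\inf\sigma(H_n)$. Hence for $(v,E)\in\cP$, $\mu\ge0$ and $j\in\{1,2\}$, the resolvents
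\[
R_j(\mu):=(H_{N-j}-E+\mu)^{-1}
\]
exist and have norm at most $2m$. For $g_1,g_2\in\cD$ we define
\begin{equation}\label{eq:Xi}
\Xi:=R_2(\mu)^2\big[a(g_2)R_1(\mu)a(g_1)-a(g_1)R_1(0)a(g_2)\big]\Psi\ \in\cH^2_{N-2}.
\end{equation}

\begin{lemma}[One distant electron]\label{lem:one}
Let $T\in\cT$ and $g\in\cD$. There are $T_k\to T$ and $f_k\in\cD$ such that, for every sequence attached to $(T_k)$,
\[
a(f_k)\Psi_k\to R_1(0)a(g)\Psi\qquad\text{in }\cH^2_{N-1}.
\]
\end{lemma}

\begin{lemma}[Two distant electrons]\label{lem:two}
Let $N\ge3$, $T\in\cT$, $g_1,g_2\in\cD$ and $\mu\ge0$. There are $T_k\to T$ with the following property. Consider an attached sequence, Hermitian forms $K_k$ which are uniformly bounded on $H^1$ and converge weakly to $K$, and even functions $u_k\to u$ in $\cV_m$. If $(K_k^{(N)}+u_k^{[N]})\Psi_k=0$, then the three vectors
\begin{equation}\label{eq:three}
\Xi,\qquad H_{N-2}\,\Xi,\qquad\big(K^{(N-2)}+u^{[N-2]}\big)\Xi
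\end{equation}
are linearly dependent in $\cH^{-1}_{N-2}$.
\end{lemma}

\begin{proof}[Proof of Lemmas \ref{lem:one} and \ref{lem:two}]
\emph{Step 1: the perturbation.} Let $\kappa$ be a smooth real radial function supported in the unit ball, with $\int\kappa^2=1$. Let $\varsigma\in\C^q$ be a unit vector and $e:=(1,0,0)$. For $L\ge1$ we set
\[
\vp_1(x):=e^{i\sqrt\mu\,x^1}L^{-3/2}\kappa(x/L)\,\varsigma,\qquad\vp_2(x):=L^{-3/2}\kappa(x/L-3e)\,\varsigma,
\]
\[
P:=\sum_{j=1}^2\Big(\kb{\vp_j^Y}{g_j}+\kb{g_j}{\vp_j^Y}\Big).
\]
For $|Y|>4L+r$ we have $P\in\cT$, with a norm bounded independently of $L$ and $Y$. In $\cH_1\otimes\cH_{N-1}$ and $\cH_2\otimes\cH_{N-2}$, we define
\begin{align*}
\Theta_1&:=(-\Delta+H_{N-1}-E)^{-1}\sum_j\vp_j\otimes a(g_j)\Psi_0,\\
F&:=-\sum_j\big(a^*(\vp_j)\otimes a(g_j)\big)\Theta_1,\qquad\Theta_2:=\big(H_2(0)+H_{N-2}-E\big)^{-1}F .
\end{align*}
Let $|Y|\to\infty$ at fixed $L$. Lemma \ref{lem:J} and \eqref{eq:inv} give successively
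\begin{gather*}
SP^{(N)}\Psi_0=J_Y\Theta_1+o(1),\qquad P^{(N)}J_Y\Theta_1=J_YF+\Psi'+o(1),\\
SJ_YF=J_Y\Theta_2+o(1),
\end{gather*}
where $\Psi':=\sum_ja^*(g_j)(a(\vp_j)\otimes1)\Theta_1$ does not depend on $Y$. Thus \eqref{eq:exp} becomes
\begin{equation}\label{eq:far}
\Psi=(\Psi_0+\delta^2S\Psi')-\delta J_Y\Theta_1+\delta^2J_Y\Theta_2+O(\delta^3)+o(1)\qquad\text{in }\cH^2_N.
\end{equation}
We take $L=k$ and $\delta=k^{-2}$. We then choose $Y=Y_k$ with $|Y_k|\ge5k+r$, so large that the error $o(1)$ in \eqref{eq:far}, and those coming from Lemma \ref{lem:J} in the rest of the proof, are at most $\delta^3$. This defines $T_k:=T+\delta P$.

From now on we use \eqref{eq:far} for an attached sequence, so all objects are built with $v_k$, $E_k$ and $\Psi_0=\Pi\Psi_k$. Note that $\Psi_0=\Psi_k+O(\delta)$ tends to $\Psi$ in $\cH_N^2$.

\emph{Step 2: expansion in $L$.} Put $\mu_1:=\mu$, $\mu_2:=0$ and $D_j:=-\Delta-\mu_j$. Then $D_j^l\vp_j=O(L^{-l})$ in every Sobolev norm. Let $B\ge1/(2m)$ be an operator on the second factor, $\nu\ge0$, $R:=(B+\nu)^{-1}$ and $D:=-\Delta-\nu$. We have the identity
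\begin{equation}\label{eq:res}
(-\Delta+B)^{-1}(\vp\otimes\zeta)=\vp\otimes R\zeta-D\vp\otimes R^2\zeta+(-\Delta+B)^{-1}(D^2\vp\otimes R^2\zeta).
\end{equation}
It gives, in $H^2$,
\[
\Theta_1=\sum_j\Big(\vp_j\otimes R_1(\mu_j)a(g_j)\Psi_0-D_j\vp_j\otimes R_1(\mu_j)^2a(g_j)\Psi_0\Big)+O(L^{-2}).
\]
For $g_1=0$, $g_2=g$ and $f_k:=-\delta^{-1}\vp_2^Y$, we deduce from \eqref{eq:far} that
\[
a(f_k)\Psi_k=(a(\vp_2)\otimes1)\Theta_1+O(\delta)=R_1(0)a(g)\Psi_0+O(1/k).
\]
This proves Lemma \ref{lem:one}.

We return to general $g_1,g_2$. Let $\Xi_k$ be given by \eqref{eq:Xi} with $(v_k,E_k,\Psi_0)$ in place of $(v,E,\Psi)$, so that $\Xi_k\to\Xi$ in $\cH^2_{N-2}$. Let $\Xi_k':=R_2(\mu)^{-1}\Xi_k$. We introduce
\[
\Theta_2^0:=(-\Delta_{\R^6}+H_{N-2}-E_k)^{-1}F,
\]
in which the two distant electrons do not repel each other. We insert the expansion of $\Theta_1$ in $F$ and apply \eqref{eq:res} to each term, with $\nu=\mu_i+\mu_j$. This yields, in $H^2$,
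\begin{equation}\label{eq:T20}
\Theta_2^0=(\vp_1\wedge\vp_2)\otimes\Xi_k'+\sum_{i,j}(\vp_i\wedge D_j\vp_j)\otimes\zeta_{ij}+O(L^{-2}),
\end{equation}
with bounded vectors $\zeta_{ij}$. By Hardy's inequality,
\[
\|w^{[2]}(\vp_i\wedge D_j\vp_j)\|\le C\big\|\nabla|\vp_i|\big\|\,\|D_j\vp_j\|=O(L^{-2}).
\]
Hence $w^{[2]}\Theta_2^0=L^{-1}\omega\otimes\Xi'_k+O(L^{-2})$ in $L^2$, where
\[
\omega:=L\,w^{[2]}(\vp_1\wedge\vp_2).
\]
On the support of $\omega$ we have $L\le|x_1-x_2|\le5L$. Therefore $\omega$ is bounded in $H^2$, and $(H_2(0)-\mu)\omega=O(L^{-1})$. The resolvent formula now gives
\begin{equation}\label{eq:T2}
\Theta_2=\Theta_2^0-L^{-1}\omega\otimes\Xi_k+O(L^{-2})\qquad\text{in }H^2 .
\end{equation}

\emph{Step 3: two orbitals which are only filled together.} The functions $\vp_j$ are even in the coordinate $x^3$. Hence $\Theta_1$ and $\Theta_2^0$ are even in this coordinate for each distant electron separately. The functions $\psi_j:=L^{-1}x^3\vp_j$ are odd and bounded in $H^2$, so
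\begin{equation}\label{eq:parity}
(a(\psi_j)\otimes1)\Theta_1=0,\qquad(a(\psi_j)\otimes1)\Theta_2^0=0 .
\end{equation}
On the other hand, the number
\[
c:=a(\psi_2)a(\psi_1)\omega=\iint\frac{x^3y^3\,\kappa(x)^2\kappa(y)^2}{|x-y-3e|}\,dx\,dy
\]
does not depend on $L$, and it is positive. Indeed $x^3\kappa^2=\partial_3\varrho$, with the radial function $\varrho(x):=-\int_{|x|}^\infty t\kappa(t)^2dt$, and Newton's theorem gives $c=(\int\varrho)^2/27$.

Put $s:=-\delta^2/L$ and $\omega_j:=a(\psi_j)\omega$. The functions $\omega_j$ are bounded in $H^2$ and supported in $\{|x|\le4L\}$. Since $\delta^3/|s|=1/k$, equations \eqref{eq:far}, \eqref{eq:T2} and \eqref{eq:parity} imply, in $H^2$,
\begin{equation}\label{eq:flag}
\begin{aligned}
s^{-1}a(\psi_j^Y)\Psi_k&=a^*(\omega_j^Y)\Xi_k+O(1/k),\\
s^{-1}a(\psi_2^Y)a(\psi_1^Y)\Psi_k&=c\,\Xi_k+O(1/k).
\end{aligned}
\end{equation}
Similarly, in $L^2$,
\begin{multline*}
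s^{-1}a(\psi_2^Y)a(\psi_1^Y)u_k^{[N]}\Psi_k\\
=c\,u_k^{[N-2]}\Xi_k-L\big(a(\psi_2)a(\psi_1)u_k^{[2]}\otimes1\big)\Theta_2+O(1/k).
\end{multline*}
We have $\|u_k^{[2]}(\psi_1\wedge\psi_2)\|\to0$, because the supports of $\psi_1$ and $\psi_2$ are at distance at least $L$ and $u$ is a limit of compactly supported functions. Also $\Theta_2=(\vp_1\wedge\vp_2)\otimes\Xi_k'+O(L^{-1})$, by \eqref{eq:T20} and \eqref{eq:T2}. Thus, for some numbers $t_k$,
\begin{equation}\label{eq:u}
s^{-1}a(\psi_2^Y)a(\psi_1^Y)u_k^{[N]}\Psi_k=c\,u_k^{[N-2]}\Xi_k+t_k\Xi_k'+o(1)\qquad\text{as }k\to\infty .
\end{equation}

\emph{Step 4: conclusion.} We apply $a(\psi_2^Y)a(\psi_1^Y)$ to $(K_k^{(N)}+u_k^{[N]})\Psi_k=0$, and obtain
\begin{multline*}
K_k^{(N-2)}a(\psi_2^Y)a(\psi_1^Y)\Psi_k+a(\psi_2^Y)a(\psi_1^Y)u_k^{[N]}\Psi_k\\
=a(K_k\psi_1^Y)a(\psi_2^Y)\Psi_k-a(K_k\psi_2^Y)a(\psi_1^Y)\Psi_k .
\end{multline*}
The vectors $K_k\psi_j^Y$ are bounded in $H^{-1}$, so the operators $a(K_k\psi_j^Y)$ are uniformly bounded from $\cH^1_{N-1}$ to $\cH_{N-2}$. We divide by $s$, insert \eqref{eq:flag} and \eqref{eq:u}, and test against a smooth compactly supported $\Phi\in\cH_{N-2}$. For large $k$ we have $a(\omega_j^Y)\Phi=0$, hence
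\[
\ps{\Phi,a(K_k\psi_i^Y)a^*(\omega_j^Y)\Xi_k}=\ps{K_k\psi_i^Y,\omega_j^Y}\ps{\Phi,\Xi_k}.
\]
There are therefore numbers $\alpha_k,\beta_k$, independent of $\Phi$, such that
\[
\big\langle\Phi,(K_k^{(N-2)}+u_k^{[N-2]})\Xi_k\big\rangle=\alpha_k\ps{\Phi,\Xi_k}+\beta_k\ps{\Phi,\Xi_k'}+o(1).
\]
For any three such test functions, the $3\times3$ determinant of these scalar products tends to zero, whether or not $\alpha_k$ and $\beta_k$ are bounded. Now $\Xi_k\to\Xi$ in $\cH^2_{N-2}$, $\Xi_k'\to(H_{N-2}-E+\mu)\Xi$, and $K_k^{(N-2)}\to K^{(N-2)}$ weakly. Hence the vectors \eqref{eq:three} are linearly dependent.
\end{proof}

\subsection{A fast electron}

For $f,\chi\in\cD$ and $X=(x_1,\dots,x_{N-1})$, we define
\[
(\Lambda(f)\Psi)(X):=\sqrt N\sum_{j=1}^{N-1}\int w(y-x_j)\,\overline{f(y)}\,\Psi(y,X)\,dy,\qquad U_\chi:=|\chi|^2*w,
\]
where the first spin index is summed. The function $U_\chi$ is bounded and continuous.

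\begin{lemma}[One fast electron]\label{lem:fast}
Let $T\in\cT$ and $g,\chi\in\cD$. There are $T_k\to T$ and $f_k\in\cD$ such that, for every sequence attached to $(T_k)$,
\[
\Lambda(f_k)\Psi_k\to U_\chi^{(N-1)}a(g)\Psi\qquad\text{in }\cH^{-2}_{N-1}.
\]
\end{lemma}

We write $\chi_\eta(x):=e^{i\eta\cdot x}\chi(x)$, and we use the following estimate, proved in the appendix.

\begin{lemma}\label{lem:Lambda}
The operators $|\eta|^2\Lambda(\chi_\eta):\cH_N^2\to\cH_{N-1}^{-2}$ are uniformly bounded, and they tend strongly to zero as $|\eta|\to\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:fast}]
We take $P:=\kb{\chi_\eta}{g}+\kb{g}{\chi_\eta}$ and put $\xi:=a(g)\Psi_0$. As $|\eta|\to\infty$, we have in $L^2$
\[
P^{(N)}\Psi_0=a^*(\chi_\eta)\xi+o(1),\qquad(H_N-E)a^*(\chi_\eta)\xi=|\eta|^2a^*(\chi_\eta)\xi+O(|\eta|).
\]
By \eqref{eq:exp} and \eqref{eq:inv}, the elements of $\cB_m(T+\delta P)$ satisfy
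\[
\Psi=\Psi_0-\delta|\eta|^{-2}a^*(\chi_\eta)\xi+O(\delta^2)+o(1)\qquad\text{in }\cH_N^2 .
\]
Lemma \ref{lem:Lambda} then gives
\[
|\eta|^2\Lambda(\chi_\eta)\Psi=-\delta\Lambda(\chi_\eta)a^*(\chi_\eta)\xi+O(\delta^2)+o(1)\qquad\text{in }\cH^{-2}_{N-1}.
\]
The vector $\Lambda(\chi_\eta)a^*(\chi_\eta)\xi$ is the sum of $U_\chi^{(N-1)}\xi$ and of the exchange terms
\[
\pm e^{i\eta\cdot x_j}\int e^{-i\eta\cdot y}\,w(y-x_i)\,\chi(x_j)\,\overline{\chi(y)}\,\xi(y,\widehat X_j)\,dy,
\]
where $\widehat X_j$ is $X$ without $x_j$. By Hardy's inequality the integrand is in $L^1(dy,L^2(dX))$, so these terms tend to zero by the Riemann-Lebesgue lemma. We conclude by choosing $\delta=1/k$, then $\eta$ so large that all errors $o(1)$ are at most $\delta^2$, and finally $T_k:=T+\delta P$ and $f_k:=-\delta^{-1}|\eta|^2\chi_\eta$.
\end{proof}

\section{Recovering Hohenberg-Kohn for generic potentials}\label{sec:generic}

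\subsection{The generic set}

\begin{proposition}\label{prop:generic}
For generic $T\in\cT$, the following holds for all $N\ge2$, all $v\in\cV$, all bound states $\Psi$ of $H_N(v+T)$, all $g,g_1,g_2,\chi\in\cD$ and all $\mu\ge0$.

$a)$ The vector $R_1(0)a(g)\Psi$ is in the closure of $a(\cD)\Psi$ in $\cH^2_{N-1}$.

$b)$ The vector $U_\chi^{(N-1)}a(g)\Psi$ is in the closure of $\Lambda(\cD)\Psi$ in $\cH^{-2}_{N-1}$.

$c)$ If $N\ge3$ and $(K^{(N)}+u^{[N]})\Psi=0$, with $K$ and $u$ as in Theorem \ref{thm:ham}, then the vectors \eqref{eq:three} are linearly dependent.

$d)$ The $q\times q$ matrices $\ps{\phi,T\phi}$, with scalar $\phi\in C_c^\infty(\Omega)$, span all $q\times q$ matrices.
\end{proposition}

\begin{proof}
Every bound state occurs in some $\cB_m(T)$. By continuity, it is enough to consider countably many $g,g_1,g_2,\chi,\mu$. We fix them, as well as $N$ and $m$. By Baire's theorem, it suffices to show that each of the sets $\cF$ below is closed and has empty interior.

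$a)$ Let $\cF$ be the set of those $T$ for which there are $(v,E,\Psi)\in\cB_m(T)$ and $\Phi$ in the unit ball of $\cH^{-2}_{N-1}$ such that
\[
\ps{\Phi,a(f)\Psi}=0\quad\text{for all }f\in\cD,\qquad|\ps{\Phi,R_1(0)a(g)\Psi}|\ge1/m .
\]
If $a)$ fails, then $T$ belongs to one of these sets, by the Hahn-Banach theorem. The vector $R_1(0)a(g)\Psi\in\cH^2_{N-1}$ is continuous in $(T,v,E,\Psi)$. Hence $\cF$ is closed, by Lemma \ref{lem:compact} and the weak compactness of the unit ball.

Suppose that $T$ is interior to $\cF$. Then the $T_k$ of Lemma \ref{lem:one} belong to $\cF$ for large $k$, with some $b_k$ and $\Phi_k$. Along an attached subsequence,
\[
0=\ps{\Phi_k,a(f_k)\Psi_k}=\ps{\Phi_k,R_1(0)a(g)\Psi}+o(1).
\]
The right side has modulus at least $1/m+o(1)$, which is a contradiction.

$b)$ The proof is the same, with $\Phi$ in the unit ball of $\cH^2_{N-1}$, with $\Lambda(f)$ in place of $a(f)$, and with Lemma \ref{lem:fast}.

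$c)$ We also fix three vectors in a countable dense subset of $\cH^1_{N-2}$, and we call $d$ the determinant of their pairings with the vectors \eqref{eq:three}. Let $\cF$ be the set of those $T$ for which there are $(v,E,\Psi)\in\cB_m(T)$, a Hermitian form $K$ of norm at most $m$ on $H^1$ and an even $u\in\cV_m$, such that
\[
(K^{(N)}+u^{[N]})\Psi=0,\qquad|d|\ge1/m .
\]
Let $T_k\in\cF$ tend to $T$. Along a subsequence, $b_k$ and $u_k$ converge strongly and $K_k$ converges weakly. Both conditions pass to the limit, so $\cF$ is closed. If $T$ were interior to $\cF$, we could take for $T_k$ the sequence of Lemma \ref{lem:two}, and the limit would satisfy $d=0$.

$d)$ Fix $q^2$ orthonormal scalar functions $\phi_i\in C_c^\infty(\Omega)$. The continuous linear map $T\mapsto(\ps{\phi_i,T\phi_i})_i$ is onto the space of $q^2$-tuples of Hermitian matrices, in which the bases form an open dense set.
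\end{proof}

In the rest of this section $T$ is as in Proposition \ref{prop:generic}, and we write $h:=-\Delta+v+T$.

\subsection{Proof of Theorem \ref{thm:rs}}

Let $\cM$ be the closure of $a(\cD)\Psi$ in $\cH_{N-1}$, and let $Q$ be the orthogonal projection onto $\cM$. By $a)$, the self-adjoint operator $R_1(0)$ preserves $\cM$, so $Q$ commutes with $H_{N-1}$. For $f\in\cD$, Schr\"odinger's equation reads
\[
(H_{N-1}-E)a(f)\Psi+a(hf)\Psi+\Lambda(f)\Psi=0 .
\]
The first term is in $\cM$, and so is the second one because $hf\in L^2(\Omega,\C^q)$. Thus $\Lambda(f)\Psi\in\cM$. By $b)$, the vector $U_\chi^{(N-1)}a(g)\Psi$ is orthogonal to $\cM^\perp\cap\cH^2_{N-1}$, which is dense in $\cM^\perp$. Hence $Q$ commutes with all the operators $U_\chi^{(N-1)}$. By Lemma \ref{lem:irr} below, $Q=0$ or $Q=1$.

If $Q=0$, then $\Psi$ vanishes as soon as one electron is in $\Omega$. In that case $T^{(N)}\Psi=0$, and $H_N(v)\Psi=E\Psi$. When $v,w\in L^p_{\rm loc}(\R^3)$ with $p>2$, an $H^2$ solution of this equation which vanishes on a set of positive measure is zero \cite{Gar18,Gar20}. This is impossible, so $Q=1$. Using $a)$ again, the closure of $a(\cD)\Psi$ in $\cH^2_{N-1}$ contains $R_1(0)\cH_{N-1}=\cH^2_{N-1}$. \qed

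\begin{lemma}\label{lem:irr}
Let $n\ge1$ and let $T$ satisfy $d)$. An orthogonal projection $Q$ on $\cH_n$ which commutes with $H_n(v+T)$ and with all $U_\chi^{(n)}$, $\chi\in\cD$, is $0$ or $1$.
\end{lemma}

\begin{proof}
Let $\mathcal X\subset\R^{3n}$ be the set of configurations of distinct points. It is open, connected and of full measure. The numbers $U_\chi^{(n)}(X)$, for countably many $\chi$, determine the function $\sum_j|y-x_j|^{-1}$ for $y\in\Omega$. By analyticity they determine it everywhere, and hence they determine $X$ up to a permutation. A countable family of Borel functions which separates the points of a standard Borel space generates its $\sigma$-algebra. Thus $Q$ commutes with the multiplication by any bounded symmetric function.

Let $B\subset\mathcal X$ be a ball which is disjoint from its images by the non-trivial permutations. The elements of $\cH_n$ supported in the union of $B$ and its images form a copy of $L^2(B,(\C^q)^{\otimes n})$. On this space $Q$ commutes with all scalar multiplications, so it is the multiplication by a matrix $Q(X)$. Since $Q$ preserves the domain $\cH_n^2$, this function is in $H^2_{\rm loc}(\mathcal X)$.

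It follows that $Q$ commutes with the local potentials. Hence $[\Delta,Q]=[T^{(n)},Q]$ is bounded on $L^2$. But
\[
[\Delta,Q]\Phi=2\nabla Q\cdot\nabla\Phi+(\Delta Q)\Phi .
\]
Taking $\Phi=e^{i\eta\cdot X}\Phi_0$ on $B$, with $\Phi_0\in C_c^\infty(B)$ and $|\eta|\to\infty$, we find $\nabla Q=0$. Thus $Q$ is a constant matrix $Q_0$, and it commutes with $T^{(n)}$. As it preserves antisymmetry, $Q_0$ commutes with the permutations of the spins.

Let $\phi_1\in C_c^\infty(\Omega)$ be scalar and normalized, and let $\phi_2,\dots,\phi_n$ be translates of it, all with disjoint supports. For $\zeta\in(\C^q)^{\otimes n}$, let $I\zeta$ be the antisymmetrization of $(\phi_1\otimes\dots\otimes\phi_n)\zeta$, normalized so that $I$ is an isometry. Then $QI=IQ_0$, so $Q_0$ commutes with
\[
I^*T^{(n)}I=\sum_{j=1}^n\ps{\phi_j,T\phi_j}_j,
\]
where the $j$-th matrix acts on the $j$-th spin. We send $\phi_2,\dots,\phi_n$ to infinity. Since $T$ is compact, only the first term remains. By $d)$, the matrix $Q_0$ commutes with all the matrices acting on the first spin, and by symmetry on any spin. It is therefore a scalar.
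\end{proof}

\subsection{Proof of Theorem \ref{thm:ham}}

We replace $K$ by $K-\lambda/N$, so that $\lambda=0$. Put $n:=N-2\ge1$ and $A:=K^{(n)}+u^{[n]}$. Let $\mathcal Z$ be the set of those $\Xi\in\cH_n^1$ for which $\Xi$, $H_n\Xi$ and $A\Xi$ are linearly dependent in $\cH_n^{-1}$. It is closed and stable under multiplication by scalars.

\emph{Step 1: $\mathcal Z=\cH_n^1$.} By $c)$, the set $\mathcal Z$ contains the vectors \eqref{eq:Xi}. We multiply them by $-\mu^2$ and let $\mu\to\infty$. Since $\mu R_2(\mu)\to1$ and $R_1(\mu)\to0$ strongly in $H^2$, we obtain
\[
a(g_1)R_1(0)a(g_2)\Psi\in\mathcal Z .
\]
By Theorem \ref{thm:rs}, the vectors $R_1(0)a(g_2)\Psi$ are dense in $\cH^2_{N-1}$. Hence $a(g)\zeta\in\mathcal Z$ for all $g\in\cD$ and $\zeta\in\cH^2_{N-1}$. A smooth compactly supported $\Xi$ equals $a(g)a^*(g)\Xi$ when $g$ is normalized and supported far enough. These vectors are dense in $\cH^1_n$.

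\emph{Step 2: $A=\alpha+\beta H_n$.} Let $\mathcal S$ be the set of non-zero vectors which have compact spectral support for $H_n$ and are not eigenvectors. For $\Xi\in\mathcal S$, Step 1 gives unique numbers such that $A\Xi=\alpha_\Xi\Xi+\beta_\Xi H_n\Xi$. Let $\Xi,\Xi'\in\mathcal S$ have disjoint spectral supports. Then $\Xi+\Xi'\in\mathcal S$, and $\Xi$, $H_n\Xi$, $\Xi'$, $H_n\Xi'$ are linearly independent. Hence $\Xi$, $\Xi'$ and $\Xi+\Xi'$ have the same coefficients.

As $H_n$ is unbounded, any two elements of $\mathcal S$ have spectral supports disjoint from that of a third one. The coefficients are thus constant on $\mathcal S$, which is dense in $\cH_n^1$. They are real because $A$ is Hermitian.

\emph{Step 3: identification.} With $K':=K-\beta h-\alpha/n$ and $u':=u-\beta w$, we have
\begin{equation}\label{eq:zero}
K'^{(n)}+u'^{[n]}=0\qquad\text{on }\cH^1_n.
\end{equation}
If $n=1$, this means $K'=0$. Let $n\ge2$, and set
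\[
W(\phi,\phi'):=\iint|\phi(x)|^2u'(x-y)|\phi'(y)|^2\,dx\,dy.
\]
We take the expectation of \eqref{eq:zero} in a Slater determinant of smooth normalized orbitals with disjoint compact supports. We use two choices $\phi_1,\phi_1'$ for the first orbital and two choices $\phi_2,\phi_2'$ for the second. The alternating sum of the four equations is
\[
W(\phi_1,\phi_2)-W(\phi_1',\phi_2)-W(\phi_1,\phi_2')+W(\phi_1',\phi_2')=0 .
\]
Sending $\phi_1'$ and $\phi_2'$ to infinity in opposite directions gives $W(\phi_1,\phi_2)=0$, and therefore $u'=0$.

Now $\sum_{i=1}^n\ps{\phi_i,K'\phi_i}=0$ for every orthonormal family in $H^1$. Any two unit vectors can be completed by the same $n-1$ vectors, so $\ps{\phi,K'\phi}$ is constant on the unit sphere, and this constant is zero. Thus $K'=0$ in this case too.

In all cases $K=\beta h+\alpha/n$. If $N\ge4$, then also $u=\beta w$, and the equation for $\Psi$ gives $\beta E+N\alpha/n=0$. This proves $ii)$. If $N\ge3$ and $u=0$, then $K^{(N)}\Psi=0$ becomes
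\[
\beta\,w^{[N]}\Psi=(\beta E+N\alpha/n)\Psi .
\]
The level sets of $w^{[N]}$ have measure zero, so $\beta=0$ and then $\alpha=0$. This proves $i)$. \qed

\section*{Appendix}

\subsubsection*{Proof of Lemma \ref{lem:J}}
All the operators involved are bounded uniformly in $Y$ between the indicated spaces. We may therefore assume that $\Theta$ is smooth and compactly supported. For large $|Y|$, the translated electrons and the other ones live in disjoint regions, whose distance tends to infinity. This gives the weak convergence. It also shows that the equality of the norms and the first two relations hold exactly for large $|Y|$.

In the last two relations, the errors consist of $v$ and $T$ acting on a translated electron, and of $w$ or $u$ acting between the two groups. They tend to zero because $T$ is compact, and because $v$, $w$ and $u$ are limits in $L^p+L^\infty$ of compactly supported functions. \qed

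\subsubsection*{Proof of Lemma \ref{lem:Lambda}}
Let $\Phi$ and $\Psi$ be smooth and compactly supported, and put $\widetilde\Psi(y,X):=\overline{\chi(y)}\,\Psi(y,X)$. Then $\ps{\Phi,\Lambda(\chi_\eta)\Psi}=\sqrt N\int e^{-i\eta\cdot y}F(y)\,dy$, where
\[
F(y):=\sum_j\int w(y-x_j)\,\overline{\Phi(X)}\,\widetilde\Psi(y,X)\,dX .
\]
After translating $x_j$ by $y$, we can differentiate under the integral:
\[
\partial^\alpha F(y)=\sum_j\int w(y-x_j)\,(\partial_y+\partial_{x_j})^\alpha\big(\overline\Phi\,\widetilde\Psi\big)\,dX .
\]
Let $|\alpha|=2$. In each term given by Leibniz's rule, one of the two factors carries at most one derivative. We group $w$ with this factor and use Hardy's inequality in $x_j$. Since $y$ stays in the support of $\chi$, we get
\[
\|\partial^\alpha F\|_{L^1}\le C\|\Phi\|_{H^2}\|\Psi\|_{H^2},
\]
which proves the uniform bound.

We differentiate once more in $y$, and let this derivative fall on $w$ and on $\widetilde\Psi$. Since $\nabla w$ is locally integrable and $\widetilde\Psi$ has compact support, $\|\nabla\partial^\alpha F\|_{L^1}\le C_\Psi\|\Phi\|_{H^2}$. Hence $|\eta|^2\Lambda(\chi_\eta)\Psi=O(|\eta|^{-1})$ in $\cH^{-2}_{N-1}$, and the strong convergence follows by density. \qed

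\begin{thebibliography}{99}

\bibitem{BCG} T.~Baldsiefen, A.~Cangi and E.~K.~U.~Gross, \emph{Reduced-density-matrix-functional theory at finite temperature: Theoretical foundations}, Phys. Rev. A 92 (2015), 052514.

\bibitem{CV} K.~Capelle and G.~Vignale, \emph{Nonuniqueness of the potentials of spin-density-functional theory}, Phys. Rev. Lett. 86 (2001), 5546--5549.

\bibitem{Coleman} A.~J.~Coleman, \emph{Structure of fermion density matrices}, Rev. Mod. Phys. 35 (1963), 668--686.

\bibitem{Friesecke} G.~Friesecke, \emph{On the infinitude of non-zero eigenvalues of the single-electron density matrix for atoms and molecules}, Proc. R. Soc. Lond. A 459 (2003), 47--52.

\bibitem{Gar18} L.~Garrigue, \emph{Unique continuation for many-body Schr\"odinger operators and the Hohenberg-Kohn theorem}, Math. Phys. Anal. Geom. 21 (2018), 27.

\bibitem{Gar19} L.~Garrigue, \emph{Hohenberg-Kohn theorems for interactions, spin and temperature}, J. Stat. Phys. 177 (2019), 415--437. Section numbers refer to the arXiv version of June 2019.

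\bibitem{Gar20} L.~Garrigue, \emph{Unique continuation for many-body Schr\"odinger operators and the Hohenberg-Kohn theorem. II. The Pauli Hamiltonian}, Doc. Math. 25 (2020), 869--898.

\bibitem{Giesbertz} K.~J.~H.~Giesbertz, \emph{Invertibility of retarded response functions for Laplace transformable potentials: application to one-body reduced density matrix functional theory}, J. Chem. Phys. 143 (2015), 054102.

\bibitem{GvL} K.~J.~H.~Giesbertz and R.~van Leeuwen, \emph{Natural occupation numbers: When do they vanish?}, J. Chem. Phys. 139 (2013), 104109.

\bibitem{GR} K.~J.~H.~Giesbertz and M.~Ruggenthaler, \emph{One-body reduced density-matrix functional theory in finite basis sets at elevated temperatures}, Phys. Rep. 806 (2019), 1--47.

\bibitem{Gilbert} T.~L.~Gilbert, \emph{Hohenberg-Kohn theorem for nonlocal external potentials}, Phys. Rev. B 12 (1975), 2111--2120.

\bibitem{HK} P.~Hohenberg and W.~Kohn, \emph{Inhomogeneous electron gas}, Phys. Rev. 136 (1964), B864--B871.

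\bibitem{KD} J.~Katriel and E.~R.~Davidson, \emph{Asymptotic behavior of atomic and molecular wave functions}, Proc. Natl. Acad. Sci. USA 77 (1980), 4403--4406.

\bibitem{Lieb} E.~H.~Lieb, \emph{Density functionals for Coulomb systems}, Int. J. Quantum Chem. 24 (1983), 243--277.

\bibitem{MDP} M.~A.~L.~Marques, I.~D'Amico and S.~Pittalis, \emph{AI-assisted formal proofs for static and time-dependent density functional theory on lattices}, arXiv:2611.32370.

\bibitem{MPL} M.~M.~Morrell, R.~G.~Parr and M.~Levy, \emph{Calculation of ionization potentials from density matrices and natural functions, and the long-range behavior of natural orbitals and electron density}, J. Chem. Phys. 62 (1975), 549--554.

\bibitem{QR} X.-L.~Qi and D.~Ranard, \emph{Determining a local Hamiltonian from a single eigenstate}, Quantum 3 (2019), 159.

\bibitem{RS} H.~Reeh and S.~Schlieder, \emph{Bemerkungen zur Unit\"ar\"aquivalenz von Lorentzinvarianten Feldern}, Nuovo Cimento 22 (1961), 1051--1068.

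\bibitem{Simon} B.~Simon, \emph{Operators with singular continuous spectrum: I. General operators}, Ann. of Math. 141 (1995), 131--145.

\bibitem{SD} D.~W.~Smith and O.~W.~Day, \emph{Extension of Koopmans' theorem. I. Derivation}, J. Chem. Phys. 62 (1975), 113--114.

\bibitem{VVAMB} D.~Vanfleteren, D.~Van Neck, P.~W.~Ayers, R.~C.~Morrison and P.~Bultinck, \emph{Exact ionization potentials from wavefunction asymptotics: The extended Koopmans' theorem, revisited}, J. Chem. Phys. 130 (2009), 194104.

\bibitem{WLPS} C.-C.~Wang, J.~Liebert, M.~Penz and C.~Schilling, \emph{Unified framework for functional theories of quantum systems}, arXiv:2606.06676.

\end{thebibliography}

\end{document}
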